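\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\mO}{\mathcal O}
\newcommand{\mP}{\mathcal P}
\newcommand{\mR}{\mathcal R}
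\newcommand{\mU}{\mathcal U}
\newcommand{\fm}{\mathfrak m}

\title[Hodge algebra structures on flag varieties]{Hodge algebra structures on flag varieties and their Veronese embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which projective embeddings of flag varieties have straightening laws. Our main result concerns a variety $G/P$ of Picard rank one whose dimension exceeds twice its index. We show that its sufficiently high Veronese algebras have no squarefree reverse lexicographic initial ideal, whatever generators are chosen. Applied to Grassmannians, this answers in the negative the old question of whether a Veronese subalgebra of an algebra with straightening laws is again such an algebra. In the positive direction, we construct straightening laws, governed by a poset of signed columns, on the Pl\"ucker algebra of isotropic flags in an orthogonal space.
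\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

An algebra with straightening laws (ASL, or ordinal Hodge algebra) has a partially ordered set of generators whose weakly increasing products form a basis, and relations that are triangular with respect to the order. The notion was introduced in~\cite{DEP,E} to axiomatize Hodge's description~\cite{Ho} of the Pl\"ucker algebra of a Grassmannian. An ASL structure singles out a maximal cone in the Gr\"obner fan of the ideal of relations. This cone corresponds to a reverse lexicographic order and its monomial ideal is squarefree. For flag varieties of type A, Makhlin~\cite{Ma} found the facets of Hodge's cone, constructed a second ASL structure and found the facets of its cone as well.

We address the question that comes before any such description: for which flag varieties, and which embeddings, does a cone of this kind exist? Starting from Hodge's example one can change the line bundle or change the group.

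Changing the line bundle leads to a question that goes back to Eisenbud's survey~\cite{E}: if $R$ is an ASL generated in degree one, is the Veronese subalgebra $R^{(d)}=\bigoplus_j R_{jd}$ an ASL? The results known to us all point towards a positive answer. Conca~\cite{Ca} proved it for polynomial rings and all $d$, using products of generic linear forms as generators. Constantinescu~\cite{Co} proved it for $d=2$ when $R$ is a Hibi ring or a discrete ASL. It is also known that high Veronese subalgebras always have quadratic initial ideals~\cite{ERT}. We show that the answer is negative, and that Grassmannians are counterexamples.

Let $G$ be a simple complex group, $P$ a maximal parabolic subgroup and $X=G/P$. Let $H$ be the ample generator of the Picard group, define the index $\iota$ by $-K_X=\iota H$ and put $R=\bigoplus_j H^0(X,jH)$.

\begin{customthm}{A}\label{thmA}
Suppose that $\dim X>2\iota$. Then for all sufficiently large $d$ the ideal of relations of $R^{(d)}$ has no squarefree reverse lexicographic initial ideal, for any choice of homogeneous generators and any ordering of them. In particular, $R^{(d)}$ is not a graded ASL on any poset.
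\end{customthm}

For $\Gr(k,n)$ the hypothesis reads $k(n-k)>2n$, and it holds whenever $3\le k\le n-3$ and $n\ge10$. The generators in the theorem may have arbitrary degrees and need not be weight vectors. Conca's result shows that some hypothesis on $X$ is needed.

Since the generators are arbitrary, the proof has to be geometric. We consider the divisor $D$ of the smallest generator and show that it consists of many hypersurfaces of bounded degree, any $\dim X-1$ of which meet in a nodal curve with rational components. Letting $d$ grow, we obtain an algebraic family of hypersurfaces with this property. We then count nodes in two ways and find that $\dim X\le2\iota$. The first step builds on the study of squarefree degenerations by Conca and Varbaro~\cite{CV} and by Constantinescu, De Negri and Varbaro~\cite{CDV}. It also uses weight zero cohomology, whose behavior under such degenerations was recently studied in general by Ramkumar~\cite{Ra}. We prove directly the special cases that we need.

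Let us now change the group. Minuscule varieties have straightening laws by the work of Seshadri~\cite{Se}, and for symplectic flags there is a standard monomial theory based on a distributive lattice~\cite{Kim}. For orthogonal groups the classical theory~\cite{LMS} is indexed by admissible pairs, and squares of some generators are not standard. It therefore gives a Hodge algebra only in the wider sense of~\cite{DEP}, see also~\cite{Ch}. Our second result provides an ASL. It uses a poset $\mP_N$ obtained from the lattice of columns of semistandard tableaux by discarding some columns and attaching signs to others.

\begin{customthm}{B}\label{thmB}
The Pl\"ucker algebra of the variety of complete isotropic flags in the orthogonal space $\bC^N$ is an ASL on $\mP_N$. For every $k<N/2$ the coordinate ring of the orthogonal Grassmannian $\OG(k,N)$ in its Pl\"ucker embedding is an ASL generated in degree one.
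\end{customthm}

Thus every Grassmannian of a classical group has straightening laws in its minimal embedding (see Remark~\ref{symplectic}), while those of dimension greater than $2\iota$ have them in only finitely many of the embeddings given by multiples of $H$. We do not obtain an explicit bound for $d$ in Theorem~\ref{thmA}, and we do not settle the range $\dim X\le2\iota$. Theorem~\ref{thmA} is proved in Sections~\ref{revlex}--\ref{arrangements} and Theorem~\ref{thmB} in Sections~\ref{columns} and~\ref{isotropic}. The two proofs are independent.

\section{Straightening laws and reverse lexicographic orders}\label{revlex}

In this section we fix the terminology and derive the cohomological consequences of having a squarefree reverse lexicographic initial ideal. All algebras are finitely generated over $\bC$ by homogeneous elements of positive degree.

Let $A$ be such an algebra and let $x_a\in A$ be homogeneous elements of positive degree indexed by a finite poset $(\Pi,\preceq)$. A product $x_{a_1}\cdots x_{a_r}$ with $a_1\preceq\dots\preceq a_r$ is a \emph{standard monomial}, and $a_1$ is its \emph{first index}. We call $A$ a \emph{(graded) ASL} on $\Pi$ if the following hold.
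\begin{itemize}[leftmargin=15mm]
\item[ASL1.] The standard monomials form a basis of $A$.
\item[ASL2.] If $a$ and $b$ are incomparable, then every standard monomial in the expansion of $x_ax_b$ has a first index $c$ with $c\preceq a$ and $c\preceq b$.
\end{itemize}

Now let $x_1,\dots,x_M$ be any homogeneous generators of $A$ of positive degrees. Let $I$ be the kernel of the graded map $\bC[X_1,\dots,X_M]\to A$ with $X_i\mapsto x_i$. The \emph{initial term} of a homogeneous polynomial is its term with the lexicographically smallest exponent vector, and $\initial I$ is spanned by the initial terms of the homogeneous elements of $I$. This is the initial ideal for the reverse lexicographic order in which $X_1$ is the smallest variable. We call $x_1,\dots,x_M$ a \emph{squarefree sequence} if $\initial I$ is generated by squarefree monomials. The zero algebra is allowed.

The next fact is well known, see~\cite[Section 3.1]{CV}.

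\begin{proposition}\label{aslrevlex}
Every ASL has a squarefree sequence.
\end{proposition}
\begin{proof}
Number the generators along a linear extension of $\Pi$. By ASL2, the initial term of the relation expanding $x_ax_b$ for incomparable $a,b$ is $X_aX_b$. By ASL1 and a comparison of Hilbert functions, these monomials generate $\initial I$.
\end{proof}

Squarefree sequences are well suited to induction on $M$.

\begin{lemma}\label{split}
Let $x_1,\dots,x_M$ be a squarefree sequence of $A$. Put
\[A'=A/(x_1),\qquad A''=A/(0:x_1),\qquad A'''=A''/(x_1).\]
Then $A$ is reduced, $x_2,\dots,x_M$ is a squarefree sequence of $A'$ and of $A'''$, and $x_1,\dots,x_M$ is a squarefree sequence of $A''$. Moreover, $x_1$ is a nonzerodivisor on $A''$ and there is an exact sequence
\begin{equation}\label{mv}
0\to A\to A'\oplus A''\to A'''\to0.
\end{equation}
\end{lemma}
\begin{proof}
An ideal with a radical initial ideal is radical. If $X_1$ divides the initial term of a homogeneous polynomial, then it divides the polynomial. This gives the identities of Bayer and Stillman~\cite{BS}
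\[\initial(I+(X_1))=\initial I+(X_1),\qquad \initial(I:X_1)=\initial I:X_1,\]
and with them the claims about squarefree sequences. As $A$ is reduced, $x_1^2g=0$ implies $x_1g=0$. Hence $x_1$ is a nonzerodivisor on $A''$ and $(x_1)\cap(0:x_1)=0$, which gives~\eqref{mv}.
\end{proof}

Let $H^i_\fm$ denote local cohomology with support in the irrelevant ideal. The following lemma can also be deduced from~\cite{CV} and Hochster's formula, as in~\cite[Section 3]{CDV}.

\begin{lemma}\label{localcoh}
Let $x_1,\dots,x_M$ be a squarefree sequence of $A$.
\begin{enumerate}[label=(\alph*)]
\item $H^i_\fm(A)_j=0$ for all $i$ and all $j>0$.
\item If $x_1$ is a nonzerodivisor, then $H^i_\fm(A)_j=0$ for all $i$ and all $j\ge0$. In particular, $H^i(\Proj A,\mO)=0$ for $i>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $M$, the case $M=0$ being clear. Suppose that $x_1$ is a nonzerodivisor and has degree $s$. In the exact sequence
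\[H^{i-1}_\fm(A')_{j+s}\to H^i_\fm(A)_j\xrightarrow{\,x_1\,}H^i_\fm(A)_{j+s}\]
the first term vanishes for $j\ge0$ by induction. Since $H^i_\fm(A)$ vanishes in large degrees, (b) follows. For (a) use~\eqref{mv}, applying the induction hypothesis to $A'$ and $A'''$ and part (b) to $A''$.
\end{proof}

We will use Deligne's mixed Hodge structures, with weight filtration $W$ and Hodge filtration $F$, for which we refer to~\cite{PS}. Singular cohomology has complex coefficients. Recall that the functors $W_k$, $\gr^W_k$ and $\gr_F^p$ are exact and that Mayer--Vietoris sequences of closed covers are sequences of mixed Hodge structures.

Let $Y$ be a reduced projective scheme. Then $W_0H^i(Y)$ has type $(0,0)$, so it embeds into $\gr_F^0H^i(Y)$. The surjection $H^i(Y)\to\gr^0_FH^i(Y)$ factors through $H^i(Y,\mO_Y)$, see~\cite{DB} or~\cite[Section 7.3]{PS}. Consequently,
\begin{equation}\label{sandwich}
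\dim W_0H^i(Y)\le\dim\gr_F^0H^i(Y)\le\dim H^i(Y,\mO_Y).
\end{equation}

\begin{proposition}[cf.~\cite{Ra}]\label{weightzero}
If $A$ has a squarefree sequence and $Y=\Proj A$, then the natural map $W_0H^i(Y)\to H^i(Y,\mO_Y)$ is bijective for all $i$. In particular, both inequalities in~\eqref{sandwich} are equalities.
\end{proposition}
\begin{proof}
We again use induction on $M$. For $M=0$ the scheme $Y$ is empty. In general, let $Y'$, $Y''$, $Y'''$ correspond to the algebras in Lemma~\ref{split}, so that $Y=Y'\cup Y''$ and $Y'''=Y'\cap Y''$. The claim holds for $Y'$ and $Y'''$ by induction. It holds for $Y''$ as well: for $i=0$ both sides consist of the locally constant functions, and for $i>0$ both vanish by Lemma~\ref{localcoh}(b) and~\eqref{sandwich}.

The weight zero part of the Mayer--Vietoris sequence is exact. It maps to the long exact sequence of coherent cohomology given by~\eqref{mv}, and the five lemma completes the proof.
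\end{proof}

\section{The divisor of the smallest generator}\label{divisor}

In this section we turn a squarefree sequence of $R^{(d)}$ into an arrangement of hypersurfaces in $X$.

Let $X=G/P$, $H$, $\iota$ and $R$ be as in the introduction, and suppose that $m=\dim X\ge3$. A hypersurface \emph{of degree $e$} is a member of $|eH|$. We recall that $eH$ is globally generated for $e\ge0$, that $H^i(X,\mO_X)=0$ for $i>0$, and that all cohomology classes of $X$ have Hodge types $(p,p)$. By Serre duality, a hypersurface $E$ of degree $e$ satisfies
\begin{equation}\label{serre}
H^{m-1}(E,\mO_E)\simeq H^m(X,-eH)\simeq H^0(X,(e-\iota)H)^*.
\end{equation}

Fix $d\ge\iota$ and suppose that $A=R^{(d)}$ has a squarefree sequence $x_1,\dots,x_M$. By Lemma~\ref{split} we can drop initial generators that are zero, so we assume that $x_1\ne0$. Let $D=\Proj A/(x_1)\subset X$ be the divisor of $x_1$. It is reduced and has degree at least $d$, and Proposition~\ref{weightzero} applies to it.

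\begin{proposition}\label{smalldegree}
Every irreducible component $E$ of $D$ has degree less than $\iota$.
\end{proposition}
\begin{proof}
Let $j\ge2$ be the first index for which $x_j$ does not vanish identically on $E$. Put $B=A/(x_1,\dots,x_{j-1})$ and $Y=\Proj B/(0:x_j)$. Then $E\subset Y\subset D$. Lemmas~\ref{split} and~\ref{localcoh}(b) give $H^{m-1}(Y,\mO_Y)=0$. Since $\dim Y=m-1$, this space surjects onto $H^{m-1}(E,\mO_E)$. Now apply~\eqref{serre}.
\end{proof}

\begin{proposition}\label{lc}
The pair $(X,D)$ is log canonical.
\end{proposition}
\begin{proof}
Let $U=X\setminus D$ and let $\widetilde X\to X$ be a log resolution which is an isomorphism over $U$, with reduced boundary $\widetilde D=\widetilde X\setminus U$. Since $\gr_F^0H^j(X)=0$ for $j>0$, we have $\gr^0_FH^{m-1}(D)\simeq\gr^0_FH^m_c(U)$. The latter space is dual to
\[F^mH^m(U)=H^0(\widetilde X,K_{\widetilde X}+\widetilde D)\subset H^0(X,K_X+D).\]
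By Proposition~\ref{weightzero} and~\eqref{serre}, the two sides of this inclusion have the same dimension. So every section of $K_X+D$, viewed as a top form on $U$, has at most simple poles on $\widetilde X$. Since $d\ge\iota$, the bundle $K_X+D$ is globally generated. Hence its local generators have at most simple poles on $\widetilde X$, which is the definition of log canonicity.
\end{proof}

We need two standard consequences of log canonicity. First, the multiplicity of $D$ along a subvariety is at most the codimension of that subvariety. Second, give local analytic coordinates $z_1,\dots,z_m$ positive weights $w_1,\dots,w_m$. Then the weighted order of a local equation of $D$ is at most $w_1+\dots+w_m$, see~\cite[Proposition 8.13]{Ko}.

\begin{proposition}\label{curves}
Let $D_1,\dots,D_r$ be distinct irreducible components of $D$ and let $C=D_1\cap\dots\cap D_r$ be their scheme-theoretic intersection.
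\begin{enumerate}[label=(\alph*)]
\item If $r\le m$, then $C$ has pure codimension $r$. If $r>m$, then $C$ is empty.
\item If $r=m-1$, then $C$ is a reduced curve whose only singularities are nodes.
\item If $r=m-1$, then all irreducible components of $C$ are rational.
\end{enumerate}
\end{proposition}
\begin{proof}
The divisor $D$ has multiplicity at least $r$ along any component of $C$, which gives (a).

For (b) take $x\in C$ and local equations $f_1,\dots,f_{m-1}$ of the $D_i$. Let $\rho$ be the rank of their differentials at $x$. After renumbering we may take $z_i=f_i$ for $i\le\rho$ as part of a coordinate system. Give these coordinates weight 2 and the others weight 1. Every $f_i$ then has weighted order at least 2. Hence $2(m-1)\le m+\rho$, that is, $\rho\ge m-2$.

If $\rho=m-1$, then $C$ is smooth at $x$. If $\rho=m-2$, then near $x$ it is the plane curve $f_{m-1}(0,\dots,0,z_{m-1},z_m)=0$. Suppose that $x$ is not a node. After a linear change of the last two coordinates, the quadratic part of this equation is a multiple of $z_{m-1}^2$. For the weights $(6,\dots,6,3,2)$ every $f_i$ now has order at least 6. Thus $6(m-1)\le6(m-2)+5$, a contradiction.

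For (c) let $D_S$ denote the intersection of a set $S$ of components of $D$. Consider the Mayer--Vietoris spectral sequence of mixed Hodge structures
\[E_1^{p,q}=\bigoplus_{|S|=p+1}H^q(D_S)\ \Longrightarrow\ H^{p+q}(D)\]
and apply the exact functor $\Phi=\gr_F^0\gr_1^W$. The complement of $D_S$ is covered by $|S|$ affine open sets, so $H^q(D_S)\simeq H^q(X)$ for $q<m-|S|$. Therefore $\Phi E_1^{p,q}=0$ for $p+q\le m-2$, and no differential enters $\Phi E^{m-2,1}$. No differential leaves it either, because by (a) the sets $D_S$ are finite for $|S|=m$ and empty for $|S|>m$.

It follows that $\Phi H^1(C)$ is a subquotient of $\Phi H^{m-1}(D)$, which is zero by Proposition~\ref{weightzero}. Finally, $\Phi H^1(C)$ is the space $H^{0,1}$ of the normalization of $C$.
\end{proof}

\section{Arrangements of hypersurfaces}\label{arrangements}

Here we show that arrangements like those of the previous section have bounded size when $m>2\iota$, and deduce Theorem~\ref{thmA}.

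Fix $e\ge1$. A curve cut out in $X$ by $m-1$ hypersurfaces of degree $e$ has degree $\delta=e^{m-1}H^m$. Its arithmetic genus $\gamma$ is given by adjunction:
\begin{equation}\label{genus}
2\gamma-2=\big((m-1)e-\iota\big)\delta.
\end{equation}
We call a tuple of $m-1$ sections in $H^0(X,eH)$ \emph{nodal} if it cuts out a reduced curve whose only singularities are nodes and which has at least $\gamma$ of them. An \emph{arrangement of degree $e$} is a finite or infinite sequence of nonzero sections in $H^0(X,eH)$ in which
\begin{enumerate}[label=(\roman*)]
\item no $m+1$ terms have a common zero, and
\item any $m-1$ terms form a nodal tuple.
\end{enumerate}
For sequences of a given finite length these conditions are constructible.

\begin{lemma}\label{family}
Suppose that there are arbitrarily long arrangements of degree $e$. Then there is an irreducible closed subvariety $T\subset H^0(X,eH)$ whose members have no common zero and such that a general element of $T^{m-1}$ is nodal.
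\end{lemma}
\begin{proof}
A decreasing sequence of nonempty constructible subsets of a complex variety has a common point. Indeed, their closures stabilize, and an irreducible complex variety is not a countable union of proper closed subsets. Applying this to the sets of first terms of arrangements of length $1,2,\dots$, we find a section which begins arrangements of every length. We then find a second term in the same way, and so on. The result is an infinite arrangement, whose terms are distinct by (ii).

Let $T$ be minimal among the closed subsets containing infinitely many of these terms. Then $T$ is irreducible of positive dimension, and the terms lying in $T$ are dense in it. So tuples of distinct terms are dense in $T^{m-1}$. The constructible set of nodal tuples therefore contains a dense open subset of $T^{m-1}$. By (i), the members of $T$ have no common zero.
\end{proof}

Nodes can come from singularities of a single hypersurface. The next lemma limits their number, and it is here that homogeneity is essential.

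\begin{lemma}\label{doublelocus}
Let $E\subset X$ be a reduced hypersurface of degree $e$. Let $\Sigma$ be the union of those components of $\Sing E$ which have dimension $m-2$. Then
\[\Sigma\cdot H^{m-2}\le\binom e2H^m.\]
\end{lemma}
\begin{proof}
The class $H^{m-2}$ is a nonnegative combination of classes of Schubert surfaces. So it suffices to prove that $\Sigma\cdot S\le\binom e2c$ for every Schubert surface $S$, where $c=H^2\cdot S$.

Let $\alpha$ be the simple root defining $P$. Then $S$ corresponds to $s_\beta s_\alpha$ for a simple root $\beta$ adjacent to $\alpha$. Its Bott--Samelson resolution $\hat S$ is a $\bP^1$-bundle over $\bP^1$. The fibers map to lines in $X$, and a section $\sigma$ is contracted to a point because $s_\beta$ lies in the Weyl group of $P$. If $\phi$ is the class of a fiber, then $H\cdot\phi=1$ and $H\cdot\sigma=0$. Hence $H=\sigma+c\phi$, $\sigma^2=-c$ and $K_{\hat S}\cdot H=-(c+2)$.

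Compose the map $\hat S\to X$ with a general element of $G$. By Kleiman's transversality theorem~\cite{Kl}, the preimage of $E$ is a reduced curve $\Gamma$ disjoint from $\sigma$, and the preimage of $\Sigma$ consists of $\Sigma\cdot S$ distinct points. These points are singular on $\Gamma$. No fiber lies in $\Gamma$ and $\Gamma\cdot\phi=e$, so $\Gamma$ has at most $e$ components. With $\widetilde\Gamma$ denoting the normalization, the number of singular points of $\Gamma$ is at most
\[\chi(\mO_{\widetilde\Gamma})-\chi(\mO_\Gamma)\le e+\frac{e^2c-e(c+2)}2=\binom e2c.\qedhere\]
\end{proof}

\begin{theorem}\label{bounded}
If there are arbitrarily long arrangements of degree $e$, then $m\le2\iota$.
\end{theorem}
\begin{proof}
Take $T$ from Lemma~\ref{family}. For $f=(f_1,\dots,f_{m-1})\in T^{m-1}$ let $D_i$ be the divisor of $f_i$ and let $C_f=\bigcap_iD_i$. Let $\mU\subset T^{m-1}$ be a smooth dense open subset consisting of nodal tuples. For $f\in\mU$ write $L_i\subset H^0(X,eH)$ for the tangent space to $T$ at $f_i$. The divisors $D_i$ are reduced, since a multiple component would make $C_f$ nonreduced. We claim that a general $f\in\mU$ has three properties.
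\begin{enumerate}
\item For every $i$, the sections in $L_i$ have finitely many common zeros on $C_f$.
\item If $x$ is a node of $C_f$ and $\sum_j\la_j\,df_j=0$ at $x$, then all sections in $L_i$ vanish at $x$ whenever $\la_i\ne0$.
\item For every $i$, the curve $C_f$ misses the components of $\Sing D_i$ of dimension less than $m-2$.
\end{enumerate}
Here and below, values and differentials of sections are computed in a local trivialization.

To prove (1), consider the total space $\mathcal C\subset X\times\mU$ of the family. All its components have dimension $\dim\mU+1$ and dominate $\mU$. If (1) fails for general $f$, then for some $i$ there is a component $\mathcal C'$ such that $L_i$ vanishes at $x$ for all $(x,f)\in\mathcal C'$. Near a general point of $\mathcal C'$ the space $\mathcal C$ is smooth and coincides with $\mathcal C'$. Its tangent spaces there are
\[\{(v,g_1,\dots,g_{m-1})\ :\ g_j\in L_j\text{ and }df_j(v)+g_j(x)=0\text{ for all }j\}.\]
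They contain all vectors directed along the $i$th factor of $T^{m-1}$. So we can move $f_i$ in a neighborhood in $T$, keeping $x$ and the other $f_j$ fixed, without leaving $\mathcal C$. Then $x$ is a common zero of all members of $T$, a contradiction.

For (2), the reduced variety of pairs $(x,f)$ with $x$ a node of $C_f$ is finite over $\mU$. It is therefore \'etale over a dense open subset, where each node is locally a holomorphic function $x(f)$. Differentiate the identities $f_j(x(f))=0$ in the direction of $g\in L_i$. We get a tangent vector $v$ at $x$ with $df_i(v)=-g(x)$ and $df_j(v)=0$ for $j\ne i$. Hence $\la_ig(x)=0$.

For (3), fix $f_i$. Since the members of $T$ have no common zero, a general member contains no component of a given closed subset of $X$. So $m-2$ general members have no common zero on a given closed subset of dimension less than $m-2$. Property (3) is constructible, and the claim follows.

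Now fix such an $f$. Let $\nu\ge\gamma$ be the number of nodes of $C_f$, and let $\nu_1$ be the number of those which are singular on some $D_i$. By (3), the latter nodes lie on the $(m-2)$-dimensional part $\Sigma_i$ of $\Sing D_i$ for some $i$. The intersection of $\Sigma_i$ with the other $m-2$ hypersurfaces consists of nodes, so it is finite. Lemma~\ref{doublelocus} gives
\begin{equation}\label{nu1}
\nu_1\le(m-1)\binom e2e^{m-2}H^m=\frac{(m-1)(e-1)\delta}2.
\end{equation}

By (1) we can choose $g_i\in L_i$ vanishing on no component of $C_f$. Its divisor on the normalization of $C_f$ has degree $e\delta$, and each node has two preimages. So $g_i$ vanishes at no more than $e\delta/2$ nodes. On the other hand, the differentials $df_j$ are linearly dependent at each node, so by (2) at least one of the $g_i$ vanishes there. If the node is smooth on every $D_j$, then the dependence has at least two nonzero coefficients, and at least two of the $g_i$ vanish there. Consequently,
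\begin{equation}\label{twocount}
2\nu-\nu_1\le\frac{(m-1)e\delta}2.
\end{equation}
Combining~\eqref{genus}, \eqref{nu1} and~\eqref{twocount}, we obtain
\[\big((m-1)e-\iota\big)\delta<2\gamma\le2\nu\le(m-1)\Big(e-\frac12\Big)\delta.\]
Thus $m-1<2\iota$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Let $m>2\iota$, so that in particular $m\ge3$. By Theorem~\ref{bounded} there is a number $B$ bounding the lengths of all arrangements of degrees less than $\iota$.

Suppose that $d\ge\iota$ and that $R^{(d)}$ has a squarefree sequence, and consider the divisor $D$ of Section~\ref{divisor}. A nodal curve with $\nu$ nodes and $c\ge1$ components, all rational, has $\chi(\mO)=c-\nu$. Its arithmetic genus $\nu-c+1$ is thus at most $\nu$. So Proposition~\ref{curves} shows that the equations of the components of $D$ of any fixed degree form an arrangement. By Proposition~\ref{smalldegree}, the divisor $D$ has at most $\iota B$ components, each of degree less than $\iota$. Hence $d\le\iota^2B$. The last assertion follows from Proposition~\ref{aslrevlex}.
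\end{proof}

The Grassmannian $\Gr(k,n)$ has dimension $k(n-k)$ and index $n$, and its Pl\"ucker algebra is an ASL generated in degree one~\cite{Ho,DEP}. This gives the counterexamples announced in the introduction.

\begin{cor}
If $k(n-k)>2n$, then the Pl\"ucker algebra of $\Gr(k,n)$ is an ASL, but only finitely many of its Veronese subalgebras are.
\end{cor}

\begin{remark}
Theorem~\ref{thmA} does not extend to arbitrary monomial orders. The Pl\"ucker algebra of $\Gr(k,n)$ degenerates to a Stanley--Reisner ring. Each Veronese subalgebra of that ring degenerates in turn to the Stanley--Reisner ring of an edgewise subdivision~\cite{BR}. So for every $d$ the Gr\"obner fan of the $d$th embedding has maximal cones with squarefree ideals. The theorem says that for large $d$, under its hypothesis, no such cone comes from a reverse lexicographic order, in any system of coordinates.
\end{remark}

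\section{Signed columns}\label{columns}

We now turn to orthogonal groups. The purpose of this section is to define the poset $\mP_N$ and to count its multichains.

Fix $N\ge3$, put $K=\lfloor(N-1)/2\rfloor$ and write $[c]=\{1,\dots,c\}$. A \emph{column} is a set $I=\{i_1<\dots<i_k\}\subset[N]$ with $1\le k\le K$. For another column $J=\{j_1<\dots<j_l\}$ we write $I\le J$ if $k\ge l$ and $i_r\le j_r$ for all $r\le l$. This is the usual order underlying semistandard tableaux, used for the lattice $\mathcal M$ in~\cite{Ma}.

A column $I$ is \emph{admissible} if $i_r\ge2r$ for all $r$. In this case we put $\tau(I)=\{r:i_r=2r\}$. If $I\le J$ are admissible, then $\tau(J)\subset\tau(I)$. Let $\mP_N$ consist of all pairs $(I,\eps)$ with $I$ admissible and $\eps\in\{\pm1\}^{\tau(I)}$. We order it by
\[(J,\eta)\preceq(I,\eps)\quad\text{if}\quad I\le J\ \text{ and }\ \eps|_{\tau(J)}=\eta.\]
Note that this reverses the order on columns.

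\begin{example}
For $N=5$ the signed columns of length 2 form four levels. At the bottom is $\{4,5\}$, followed by $\{3,5\}$. The third level has the columns $\{2,5\}$ and $\{3,4\}$ with two signs each, and the top level has $\{2,4\}$ with four pairs of signs. Each element of the third level lies below two elements of the top level. We get 10 elements and 8 maximal chains, in agreement with $\OG(2,5)$ being the second Veronese embedding of $\bP^3$. This poset is not a lattice.
\end{example}

The \emph{shape} of a multichain in $\mP_N$ is the partition whose columns have the lengths of its members. For a partition $\la$ with at most $K$ parts, let $V(\la)$ be the irreducible representation of $SO(N)$ with highest weight $\la$. The following is a restatement of the Gelfand--Tsetlin branching rule. See~\cite{Pr} for related tableaux.

\begin{proposition}\label{count}
The number of multichains of shape $\la$ in $\mP_N$ equals $\dim V(\la)$.
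\end{proposition}
\begin{proof}
The columns of a multichain form a semistandard tableau of shape $\la$ in which the entries of row $r$ lie in $[2r,N]$. Comparable signed columns agree on their common signs. So a multichain is the same as such a tableau together with one sign for every $r$ such that $2r$ occurs in row $r$.

Let $\la^{(c)}$ be the shape occupied by the entries not exceeding $c$. The tableau amounts to an interlacing sequence $\la^{(2)},\dots,\la^{(N)}=\la$ in which $\la^{(c)}$ has at most $\lfloor c/2\rfloor$ parts. The entry $2r$ occurs in row $r$ exactly when $\la^{(2r)}_r\ne0$, and we attach the corresponding sign to this number. The result is an array with top row $\la$ in which the last entry of every even row may have either sign and the absolute values interlace. These are the Gelfand--Tsetlin patterns for $SO(N)$, which index a basis of $V(\la)$, see~\cite{GT} or~\cite[Section 4]{Mo}.
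\end{proof}

\section{Straightening laws for isotropic flags}\label{isotropic}

In this section we prove Theorem~\ref{thmB}. The idea is to impose Schubert conditions with respect to a flag of nondegenerate subspaces, in place of the usual isotropic flag. Subvarieties of this kind are among the restriction varieties of Coskun~\cite{Cos}.

Let $V=\bC^N$ have an orthonormal basis $e_1,\dots,e_N$ and let $V_c$ be the span of $e_1,\dots,e_c$. Let $\hat X$ be the set of tuples $(w_1,\dots,w_K)$ such that $w_k\in\wedge^kU_k$ for some flag $U_1\subset\dots\subset U_K$ of isotropic subspaces with $\dim U_k=k$. For both parities of $N$ these flags form the complete flag variety of $SO(N)$. The \emph{Pl\"ucker algebra} $\mR$ is the algebra of functions on $\hat X$ generated by the Pl\"ucker coordinates $p_I$ of the $w_k$. It is multigraded, and
\begin{equation}\label{decomposition}
\mR=\bigoplus_\la V(\la)^*,
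\end{equation}
where $\la$ runs over the partitions with at most $K$ parts.

Normalize the Hodge star on $\wedge^rV_{2r}$ so that its square is the identity. If $W\subset V_{2r}$ is isotropic of dimension $r$, then the line $\wedge^rW$ is an eigenline, and we call the eigenvalue the \emph{type} of $W$. A reflection of $V_{2r}$ changes the type. For $k\ge r$ let $*_r$ be the operator on $\wedge^kV$ which acts by the star on the first factor of the summand $\wedge^rV_{2r}\otimes\wedge^{k-r}V_{2r}^\perp$ and is zero on the other summands. Thus $*_r$ kills a basis vector $e_A$ unless $|A\cap[2r]|=r$, in which case it complements $A$ inside $[2r]$, up to a scalar.

These operators commute. Indeed, let $r<s$. Both products of $*_r$ and $*_s$ kill $e_A$ unless $|A\cap[2r]|=r$ and $|A\cap[2s]|=s$. On the span of the remaining $e_A$, the operator $*_s$ is a constant times the tensor product of the stars of $V_{2r}$ and $V_{2s}\cap V_{2r}^\perp$, so it commutes with $*_r$. For $a=(I,\eps)\in\mP_N$ we define
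\[x_a=p_I\circ\prod_{r\in\tau(I)}\frac{1+\eps_r*_r}2\ \in\mR.\]

Let $\Omega_I\subset\Gr(k,N)$ be the Schubert variety defined by $\dim(U\cap V_{i_r})\ge r$ for all $r$. If $U\in\Omega_I$ is isotropic and $r\in\tau(I)$, then $U\cap V_{2r}$ is a maximal isotropic subspace of $V_{2r}$. Let $Z_a\subset\Omega_I\cap\OG(k,N)$ consist of those $U$ for which this subspace has type $\eps_r$ for every $r\in\tau(I)$.

\begin{lemma}\label{dense}
The set $Z_a$ is nonempty, and $p_I$ is nonzero on a dense subset of it.
\end{lemma}
\begin{proof}
The span of the vectors $e_{2r-1}\pm\sqrt{-1}\,e_{2r}$ with $r\le k$ is isotropic and lies in $\Omega_I$. Choosing the signs one after another, we can give it any prescribed types. So $Z_a$ is nonempty.

The complete flags of nondegenerate subspaces form an open orbit of $O(N)$, and this group preserves $\OG(k,N)$. Hence Kleiman's theorem~\cite{Kl} applies to the flag $V_\bullet$: every Schubert variety meets $\OG(k,N)$ in a set which is empty or of pure expected dimension. The zero set of $p_I$ in $\Omega_I$ is a union of smaller Schubert varieties. So it contains no irreducible component of $\Omega_I\cap\OG(k,N)$. Since types are locally constant, $Z_a$ is a union of such components.
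\end{proof}

For $b=(J,\eta)$ with $|J|=l$, let $Y_b\subset\hat X$ consist of the tuples with $w_1=\dots=w_{l-1}=0$ that come from a flag with $U_l\in Z_b$.

\begin{lemma}\label{strata}
Let $a=(I,\eps)$ and $b=(J,\eta)$ be elements of $\mP_N$.
\begin{enumerate}[label=(\alph*)]
\item If $b\preceq a$, then $Y_a\subset Y_b$.
\item If $b\not\preceq a$, then $x_a$ vanishes on $Y_b$.
\item The function $x_b$ is nonzero on a dense subset of $Y_b$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $k=|I|$ and $l=|J|$. For (a), a subspace $U_k\in Z_a$ has a basis $u_1,\dots,u_k$ with $u_r\in V_{i_r}$, and the span of $u_1,\dots,u_l$ lies in $Z_b$. A tuple in $Y_a$ has $w_1=\dots=w_{k-1}=0$, so we are free to change the part of its flag below $U_k$. We can thus make this span the $l$-dimensional member.

Part (b) is clear for $k<l$. Let $k\ge l$ and let $U$ be an isotropic $k$-space containing some $U'\in Z_b$. We must show that $x_a$ vanishes on $\wedge^kU$. There are two cases.

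Suppose first that $I\not\le J$, and choose $r\le l$ with $i_r>j_r$. Put $c=j_r$, so that $|I\cap[c]|<r$. The space $U\cap V_c$ contains an $r$-dimensional subspace $W$. Hence $p_A$ vanishes on $\wedge^kU$ when $|A\cap[c]|<r$. The orthogonal projection of $U$ to $V_c$ lies in $W^\perp\cap V_c$, which has dimension $c-r$. Hence $p_A$ also vanishes when $|A\cap[c]|>c-r$.

Now, the numbers $2s$ with $s\in\tau(I)$ divide an initial segment of $[N]$ into intervals, and $I$ contains exactly half of each interval. The function $x_a$ is a linear combination of the $p_A$ with $A$ obtained by complementing $I$ inside some of these intervals. For each such $A$ the number $|A\cap[c]|$ equals $|I\cap[c]|$ or $c-|I\cap[c]|$. So all these $p_A$ vanish.

Suppose next that $I\le J$ but $\eps_r\ne\eta_r$ for some $r\in\tau(J)$. The subspace $W=U'\cap V_{2r}$ is maximal isotropic in $V_{2r}$ and has type $\eta_r$. The projection of $U$ to $V_{2r}$ lies in $W^\perp\cap V_{2r}=W$, so $U=W\oplus(U\cap V_{2r}^\perp)$. Thus $*_r$ acts on $\wedge^kU$ by $\eta_r$, and $1+\eps_r*_r$ kills this line. This proves (b).

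The last argument also shows that $*_r$ acts on $\wedge^lU'$ by $\eta_r$ for all $U'\in Z_b$ and $r\in\tau(J)$. So $x_b=p_J$ on $Y_b$. The set $Y_b$ is the image of a vector bundle over a locally trivial fibration over $Z_b$, and (c) follows from Lemma~\ref{dense}.
\end{proof}

The rest of the argument follows the classical pattern of~\cite{Ho,Se}.

\begin{lemma}\label{independent}
Let $\Psi\subset\mP_N$ be a nonempty upper set. The standard monomials in the $x_a$ with $a\in\Psi$ are linearly independent as functions on $Y_\Psi=\bigcup_{a\in\Psi}Y_a$.
\end{lemma}
\begin{proof}
The set $Y_\Psi$ is a nonempty cone, so it suffices to consider monomials of one degree. We use induction on this degree, for all $\Psi$ at once. Degree zero is clear.

Suppose that a nontrivial combination vanishes on $Y_\Psi$, and let $a$ be maximal among the first indices that occur. By Lemma~\ref{strata}(b), the monomials with other first indices vanish on $Y_a$. What remains is $x_aQ$, where $Q$ is a nontrivial combination of standard monomials of smaller degree with all indices in $\Psi'=\{c:c\succeq a\}$. By Lemma~\ref{strata}(c) the function $Q$ vanishes on $Y_a$, and $Y_a=Y_{\Psi'}$ by Lemma~\ref{strata}(a). This contradicts the induction hypothesis.
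\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Lemma~\ref{independent} the standard monomials are linearly independent in $\mR$. Those of shape $\la$ lie in the summand $V(\la)^*$ of~\eqref{decomposition}, and by Proposition~\ref{count} they form a basis of it. This is ASL1.

Let $a$ and $b$ be incomparable. Consider the upper set $\Psi=\{c:c\not\preceq a\}$, which contains $b$, and restrict the expansion of $x_ax_b$ to $Y_\Psi$. By Lemma~\ref{strata}(b), every $x_c$ with $c\preceq a$ vanishes there. So the product $x_ax_b$ vanishes, and so do the standard monomials with first index outside $\Psi$. The remaining standard monomials have all their indices in $\Psi$, and by Lemma~\ref{independent} their coefficients are zero. Thus all first indices that occur are $\preceq a$, and by symmetry they are $\preceq b$. This is ASL2.

The coordinate ring of $\OG(k,N)$ is the sum of those components of $\mR$ for which all columns of $\la$ have length $k$. It is therefore an ASL on the subposet of signed columns of length $k$.
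\end{proof}

By Proposition~\ref{aslrevlex} and its proof we obtain orthogonal counterparts of the maximal cones studied in~\cite{Ma}.

\begin{cor}
In the coordinates $x_a$, the Gr\"obner fan of the ideal of relations of $\mR$ has a maximal cone whose monomial ideal is generated by the products of incomparable pairs in $\mP_N$.
\end{cor}

\begin{remark}\label{symplectic}
The same argument works, without signs, for a symplectic form pairing $e_{2r-1}$ with $e_{2r}$, and recovers a standard monomial theory of the kind studied in~\cite{Kim}. One allows columns of length up to $N/2$, calls $I$ admissible if $i_r\ge2r-1$, and puts $x_I=p_I$ and $Z_I=\{U\in\Omega_I\text{ isotropic}\}$. This set contains the span of $e_1,e_3,\dots,e_{2k-1}$. The flag $V_\bullet$ lies in an open orbit of the symplectic group, so Lemma~\ref{dense} holds. Lemma~\ref{strata}(b) becomes the usual vanishing of Pl\"ucker coordinates on Schubert varieties, and Proposition~\ref{count} becomes the count of King's tableaux~\cite{King}. Together with Theorem~\ref{thmB} and the minuscule case~\cite{Se}, this covers the minimal embeddings of all Grassmannians of classical groups.
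\end{remark}

\begin{remark}
The obstruction in Theorem~\ref{thmA} comes from the divisor $D$ having many components, and it says nothing when $d=1$. We do not know whether the minimal embeddings of all exceptional varieties $G/P$ have straightening laws.
\end{remark}

\end{document}
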